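\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Coro}[Theo]{Corollary}
\newtheorem{Lemm}[Theo]{Lemma}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SA}{\mathrm{SA}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Degree-free variants of Kislyakov's multiplier theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Kislyakov's multiplier theorem for the polydisc algebra $A(\D^n)$ loses a logarithm of the degree as soon
as $n\geq 3$. We prove an estimate in which the degree does not appear: every $\ell_1$-multiplier of
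$A(\D^n)$, $n\geq 2$, belongs to $\ell_q$ for all $q>2n-2$. For the Schur--Agler class the optimal exponent
is much larger: it lies between $c\,2^n/\sqrt n$ and $2^n$, and it is at least $6$ for $n=4$. Hence some
function in $A(\D^4)$ has Taylor coefficients which no function of finite Schur--Agler norm dominates.
We also show that with matrix coefficients a loss of order $\sqrt{\log d/\log\log d}$ in the degree $d$ is
unavoidable in four variables, and that in every dimension the monotone $\ell_1$-multipliers of $A(\D^n)$
are exactly the square summable ones.
\end{abstract}

\tableofcontents

\section{Introduction}

Denote by $A(\D^n)$ the polydisc algebra, the closure of the analytic polynomials in $C(\T^n)$.
A family $\xi=(\xi_\alpha)_{\alpha\in\N_0^n}$ of scalars is an $\ell_1$-multiplier of $A(\D^n)$ if
\begin{equation}\label{mult}
\|M_\xi\|:=\sup\Big\{\sum_\alpha|\xi_\alpha\widehat p(\alpha)|\colon
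p \text{ an analytic polynomial},\ \|p\|_\infty\leq1\Big\}<\infty\,.
\end{equation}
These multipliers record the restrictions which boundedness puts on the size of Taylor coefficients.
Every $\xi\in\ell_2$ is one of them. For arbitrary continuous functions there are no other multipliers,
by a theorem of de Leeuw, Kahane and Katznelson \cite{LKK}. For analytic functions Kislyakov \cite{Kisl}
proved the following.

\begin{Theo}[Kislyakov]\label{Thm:Kis}
Let $\xi$ be an $\ell_1$-multiplier of $A(\D^n)$. If $n\leq2$, then $\xi\in\ell_2$. For arbitrary $n$ and $d$,
\[
\Big(\sum_{\max_i\alpha_i\leq d}|\xi_\alpha|^2\Big)^{1/2}\leq C\sqrt{n\log(1+dn)}\,\|M_\xi\|\,.
\]
\end{Theo}

Defant, Masty{\l}o and P\'erez-Hern\'andez \cite{DMP} derived the second statement from the
Kahane--Salem--Zygmund inequality and extended it to compact abelian groups. Their estimates also depend on
the degree. Estimates of this kind say nothing about widely spaced frequencies, and do not even show that
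$\xi$ tends to zero. The underlying problem is to find out what remains of the first statement when
$n\geq3$. Our first result gives a summability exponent which is linear in the dimension.

\begin{Theo}\label{Thm:A}
Let $n\geq2$. Every $\ell_1$-multiplier of $A(\D^n)$ belongs to $\ell_q(\N_0^n)$ for all $q>2n-2$.
\end{Theo}

The classical explicit way to build bounded polynomials with large coefficients is to multiply unitary
matrices, as in Fournier's proof of Paley's theorem \cite{Fournier}. Such constructions control the
Schur--Agler norm
\[
\|p\|_{\SA}=\sup\big\{\|p(T_1,\dots,T_n)\|\colon T_1,\dots,T_n\text{ commuting Hilbert space contractions}\big\},
\]
which equals $\|p\|_\infty$ for $n\leq2$ by the inequalities of von Neumann and And\^o. We call $\xi$ an
$\ell_1$-multiplier of the Schur--Agler class if \eqref{mult} holds with $\|p\|_{\SA}$ in place of
$\|p\|_\infty$. For this class Kislyakov's problem has a negative answer, and we determine the optimal exponent
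up to a factor of order $\sqrt n$.

\begin{Theo}\label{Thm:B}
Let $n\geq 2$, and let $q_n$ be the infimum of all $q$ such that every $\ell_1$-multiplier of the Schur--Agler
class in $n$ variables belongs to $\ell_q$. Then, with $k=\lfloor n/2\rfloor$,
\[
\binom{2k}{k}\leq q_n\leq 2^n\,.
\]
In particular, for $n\geq4$ there are such multipliers outside $\ell_2$.
\end{Theo}

So for large $n$ no construction inside the Schur--Agler class can prove Theorem~\ref{Thm:A}. The recent
preprint \cite{Triples} shows that $\|\cdot\|_{\SA}$ and $\|\cdot\|_\infty$ are not equivalent for $n=3$; see
\cite{HW} for the history of that question. From our results it follows that for $n\geq4$ the moduli of the
coefficients already tell the two norms apart (Corollary~\ref{hull}).

Whether Theorem~\ref{Thm:A} holds with $q=2$ is not decided here. We do obtain every $q>2$ on sets which are
lacunary in each coordinate (Proposition~\ref{lac}), and $q=2$ for monotone multipliers
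(Theorem~\ref{Thm:mon}). In the opposite direction, Theorem~\ref{Thm:mat} shows that for matrix coefficients
and $n\geq4$ almost all of Kislyakov's logarithm is needed.

Section~\ref{sec:prob} contains the main tool, a deviation inequality which holds for all representing
measures of certain uniform algebras. Theorems~\ref{Thm:A} and~\ref{Thm:B} are proved in
Sections~\ref{sec:A} and~\ref{sec:B}. The last two sections treat matrix coefficients and the applications.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and order $\N_0^n$ coordinatewise. Polynomials are analytic unless called
trigonometric. The symbol $\E$ stands for the Haar integral on a torus. The constants $c,C>0$ may depend on
$n$ and on the exponents in a statement, and may change from line to line.

\medskip
\noindent{\bf Multipliers of finite sets.}
For a finite set $\Lambda\subset\N_0^n$ put
\[
\mu(\Lambda)=\sup_{\|p\|_\infty\leq1}\sum_{\alpha\in\Lambda}|\widehat p(\alpha)|\,,\qquad
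\mu_{\SA}(\Lambda)=\sup_{\|p\|_{\SA}\leq1}\sum_{\alpha\in\Lambda}|\widehat p(\alpha)|\,.
\]
In contrast to the Sidon constant, $p$ may have spectrum outside $\Lambda$. Both quantities increase with
$\Lambda$, and $\mu_{\SA}(\Lambda)\leq\mu(\Lambda)\leq|\Lambda|^{1/2}$.

\begin{Lemm}\label{finite}
If $\mu(\Lambda)\geq c|\Lambda|^{1/r}$ for all finite $\Lambda$, then every $\ell_1$-multiplier of $A(\D^n)$
lies in $\ell_q$ for all $q>r$. Conversely, if every $\ell_1$-multiplier lies in $\ell_q$, then
$\mu(\Lambda)\geq c|\Lambda|^{1/q}$. The same holds for $\mu_{\SA}$ and the Schur--Agler class.
\end{Lemm}

\begin{proof}
If $|\xi_\alpha|\geq t$ on $\Lambda$, then $t\mu(\Lambda)\leq\|M_\xi\|$, so the first hypothesis gives
$\xi\in\ell_{r,\infty}$. For the converse apply the closed graph theorem to the Banach space of multipliers,
and take $\xi=\one_\Lambda$.
\end{proof}

\noindent{\bf Dyadic slabs.}
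Let $B_0=\{0\}$ and $B_j=[2^{j-1},2^j)\cap\Z$ for $j\geq1$. The sets $\{\alpha\colon\alpha_i\in B_j\}$ are the
\emph{slabs} in direction $i$. A set is \emph{flat} in direction $i$ if it lies in one of these slabs, and
\emph{lacunary} in direction $i$ if it has at most one point in each of them. For every $j$ there is a
trigonometric polynomial $\kappa_j$ on $\T$ with
\begin{equation}\label{fejer}
\|\kappa_j\|_1=1,\qquad \widehat{\kappa_j}(l)=0\ \text{ for } l<0,\qquad
\widehat{\kappa_j}(l)\geq\tfrac12\ \text{ for } l\in B_j\,.
\end{equation}
Indeed, take $\kappa_0=1$, and for $j\geq1$ the shifted Fej\'er kernel with
$\widehat{\kappa_j}(l)=(1-|2^{-j}l-1|)_+$.

\medskip
\noindent{\bf Truncation on the bidisc.}
We use one deep result, due to Kislyakov and Xu \cite{KX}: the couple $(H^2(\T^2),H^\infty(\T^2))$ is
$K$-closed in $(L_2,L_\infty)$. This means that whenever $f\in H^2(\T^2)$ equals $g_0+h_0$ with
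$g_0\in L_\infty$ and $h_0\in L_2$, there is $g\in H^\infty(\T^2)$ with $\|g\|_\infty\leq C\|g_0\|_\infty$ and
$\|f-g\|_2\leq C\|h_0\|_2$. Choosing $h_0=f\one_{\{|f|>t\}}$, we get
\begin{equation}\label{KX}
\|g\|_\infty\leq Ct\,,\qquad \|f-g\|_2\leq C\|f\|_4^2/t\,.
\end{equation}

\medskip
\noindent{\bf Algebras defined by several orders.}
Let $X$ be a finite set with $n$ linear orders $<_1,\dots,<_n$, and let $\emptyset\neq I\subset[n]$. We call
$k\in\Z^X\setminus\{0\}$ \emph{$I$-positive} if, for each $i\in I$, the entry of $k$ at the $<_i$-largest point
of its support is positive. The $I$-positive elements form a semigroup. Hence $1$ and the characters
$\omega^k$ with $I$-positive $k$ span a closed subalgebra $H_I(X)$ of $C(\T^X)$, on which $\E$ is
multiplicative. If $u\in H_I(X)$, $\re u>0$, and $\varphi$ is holomorphic on the right half-plane, then
polynomial approximation gives $\varphi(u)\in H_I(X)$ and $\E\varphi(u)=\varphi(\E u)$.

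A probability measure $\sigma$ on $\T^X$ is \emph{$I$-representing} if $\int\omega^k\,d\sigma=0$ for all
$I$-positive $k$. Its marginal on $\T^Y$, $Y\subset X$, is then $I$-representing too. For $I=[n]$ we just say
\emph{positive} and \emph{representing}. The following duality is standard in the theory of uniform algebras
(see \cite[Chapter~II]{Gamelin}).

\begin{Lemm}\label{major}
Let $E\subset\T^X$ be closed and $\delta>0$, and suppose that $\sigma(E)\leq\delta$ for all $I$-representing
$\sigma$. Then there is $u\in H_I(X)$ with $\re u>\one_E$ everywhere and $\E u=2\delta$.
\end{Lemm}

\begin{proof}
Otherwise the open convex set $U=\{f\in C(\T^X,\mathbb R)\colon f>\one_E\}$ misses the affine space
$L=\{\re u\colon u\in H_I(X),\ \E u=2\delta\}$. So a real measure $\sigma\neq0$ satisfies
$\int f\,d\sigma>\int g\,d\sigma$ for all $f\in U$ and $g\in L$. It must be positive and constant on $L$, so
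after normalization it is $I$-representing. Taking the infimum over $f$ gives $\sigma(E)\geq2\delta$, a
contradiction.
\end{proof}

\section{A probabilistic estimate for representing measures}\label{sec:prob}

For $Y\subset X$ put $S_Y(\omega)=\sum_{x\in Y}\omega_x$. Under a representing measure the variables
$\omega_x$ can be strongly dependent. Nevertheless their sum shows almost square root cancellation.

\begin{Theo}\label{Thm:dev}
For $n\in\N$ and $\eta,s>0$ there is $C>0$ such that, for every set $X$ with $n$ linear orders, every
$N\geq|X|$ and every representing measure $\sigma$,
\[
\sigma\big\{|S_X|\geq N^{1/2+\eta}\big\}\leq CN^{-s}\,.
\]
\end{Theo}

For $n=1$ the only representing measure is the Haar measure, and the theorem follows from Khinchine's
inequality. For the rest of the proof let $n\geq2$, and assume that the theorem holds for fewer than $n$
orders.

Two nonempty sets $A,B\subset X$ are \emph{separated} if in each order one of them lies entirely below the
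other. We write $A\prec B$ if $A$ lies below $B$ in all orders. Separated sets with neither $A\prec B$ nor
$B\prec A$ are called \emph{crossed}. The induction hypothesis enters only through the next lemma.

\begin{Lemm}\label{crossed}
Let $\eta,s>0$ and $N\geq|X|$. If $A,B$ are crossed and $\sigma$ is representing, then
\[
\sigma\big\{\min(|S_A|,|S_B|)\geq N^{1/2+\eta}\big\}\leq CN^{-s}\,.
\]
\end{Lemm}

\begin{proof}
Let $I$ be the set of orders in which $A$ lies above $B$, and $J=[n]\setminus I$. Both sets are nonempty and
have fewer than $n$ elements. The induction hypothesis and Lemma~\ref{major}, with $\delta=CN^{-4s}$, give
$u_A\in H_I(A)$ and $u_B\in H_J(B)$ with mean $2\delta$ and positive real part, such that $\re u_A>1$ where
$|S_A|\geq N^{1/2+\eta}$, and likewise for $B$. Put
\[
v_A=\Big(\frac{u_A}{1+u_A}\Big)^{1/4},\qquad v_B=\Big(\frac{u_B}{1+u_B}\Big)^{1/4}.
\]
These functions have modulus at most $1$, argument in $[-\pi/8,\pi/8]$, and mean in $[0,(2\delta)^{1/4}]$.
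On the set in the statement both have modulus at least $2^{-1/4}$. Therefore $\re(v_Av_B)\geq0$ everywhere,
and $\re(v_Av_B)\geq1/2$ on that set.

If $k$ is $I$-positive with support in $A$, and $l$ is $J$-positive with support in $B$, then $k+l$ is
positive. Hence
\[
\int(v_A-\E v_A)(v_B-\E v_B)\,d\sigma=0\,.
\]
It follows that $|\int v_Av_B\,d\sigma|\leq3(2\delta)^{1/4}$, which proves the lemma.
\end{proof}

Next we introduce grids. Let $m$ be an integer and $Y\subset X$ with $|Y|\geq m$. For each $i$ we fix a
partition of $Y$ into $m$ consecutive $<_i$-intervals with at most $2|Y|/m$ points each, the
\emph{$i$-strips}. For $\emptyset\neq T\subset[n]$, a \emph{$T$-face} is a nonempty intersection of one
$i$-strip for each $i\in T$. The $[n]$-faces are the \emph{cells}. Two cells are \emph{apart} if no strip
contains both. Such cells are separated.

\begin{Lemm}\label{second}
For $\eta>0$ there is $C_0$ such that, for every representing $\sigma$ and all
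$A_1\prec\dots\prec A_r$ in $X$,
\[
\int\prod_{j=1}^r|S_{A_j}|^2\,d\sigma\leq\prod_{j=1}^r C_0|A_j|^{1+\eta}\,.
\]
\end{Lemm}

\begin{proof}
We begin with $r=1$. Fix $m$ with $2^n(2/m)^\eta\leq1/2$. Let $K$ be the maximum of
$|Y|^{-1-\eta}\int|S_Y|^2d\sigma$ over all nonempty $Y\subset X$, choose $Y$ where it is attained, and put
$N=|Y|$. If $N<m$, then $K\leq m$. Otherwise we multiply $\omega_x\overline{\omega_y}$ by
$\prod_i(1-\one_{\{x,y\text{ lie in the same $i$-strip}\}})$, sum over $x,y\in Y$, and expand the product:
\[
|S_Y|^2=\sum_{T\neq\emptyset}(-1)^{|T|+1}\sum_{F\text{ a $T$-face}}|S_F|^2
+\sum_{A,B\text{ apart}}S_A\overline{S_B}\,.
\]
The $T$-faces partition $Y$, so the integral of the first sum is at most
$2^nKN(2N/m)^\eta\leq\frac12KN^{1+\eta}$. In the second sum the terms with $A\prec B$ or $B\prec A$ have
integral zero. For crossed $A,B$ and $\lambda=N^{(1+\eta)/2}$ we use
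\[
|S_A||S_B|\leq\lambda(|S_A|+|S_B|)+N^2\one_{\{\min(|S_A|,|S_B|)\geq\lambda\}}\,.
\]
By Lemma~\ref{crossed}, applied to $Y$, the integral of the right side is at most $(2\sqrt K+C)N^{1+\eta}$.
Thus $K\leq K/2+m^{2n}(2\sqrt K+C)$, and $K$ is bounded by some $C_0=C_0(n,\eta)$.

For $r>1$ put $w=\prod_{j<r}|S_{A_j}|^2$. This nonnegative trigonometric polynomial involves only variables
which lie below $A_r$ in all orders. So $\int\omega^kw\,d\sigma=0$ for all positive $k$ supported in $A_r$,
and the marginal of $w\sigma$ on $\T^{A_r}$ is a multiple of a representing measure. The case $r=1$ gives
$\int|S_{A_r}|^2w\,d\sigma\leq C_0|A_r|^{1+\eta}\int w\,d\sigma$, and we conclude by induction on $r$.
\end{proof}

The last step is a dichotomy of the kind used by Bourgain and Guth \cite{BG}: a large sum either comes from a
few strips, or is large on many cells which are pairwise apart.

\begin{proof}[Proof of Theorem~\ref{Thm:dev}]
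It suffices to treat the threshold $N^{1/2+3\eta}$ and large $N$. Fix an integer $r\geq2$ with
$r\eta\geq s+2n$, put $L=2^{nr}+1$, and fix $m$ with $(2/m)^\eta\leq1/L$. A \emph{box} is a nonempty
intersection of $n$ intervals of $X$, one for each order. There are at most $N^{2n}$ boxes, and every face of
a box is a box.

Let $\omega$ satisfy $|S_X(\omega)|\geq N^{1/2+3\eta}$, and choose a box $Y$ which maximizes
$|S_Y(\omega)|/|Y|^\eta$. Then $|Y|\geq|S_Y(\omega)|\geq N^{1/2+2\eta}\geq m$. With $\tau=|S_Y(\omega)|/L$,
maximality gives $|S_F(\omega)|\leq\tau$ for all faces $F$ of $Y$. Call a cell $A$ \emph{large} if
$|S_A(\omega)|\geq\tau/m^n$.

We claim that there are $r$ large cells which are pairwise apart. If not, take a maximal family of pairwise
apart large cells, and let $W$ be the union of the fewer than $nr$ strips which contain one of them. By
inclusion--exclusion, $|S_W(\omega)|\leq2^{nr}\tau$. The set $Y\setminus W$ consists of at most $m^n$ cells,
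none of which is large. So $|S_Y(\omega)|<L\tau$, a contradiction.

For large $N$ we have $\tau/m^n\geq N^{1/2+\eta}$. Hence $\{|S_X|\geq N^{1/2+3\eta}\}$ is covered by at most
$N^{2n}m^{nr}$ sets of the form
\[
\big\{|S_{A_j}|\geq N^{1/2+\eta}\text{ for } j=1,\dots,r\big\}
\]
with pairwise separated $A_1,\dots,A_r$. If two of the $A_j$ are crossed, such a set has measure at most
$CN^{-s-2n}$ by Lemma~\ref{crossed}. Otherwise the $A_j$ form a chain for $\prec$, and Lemma~\ref{second} with
Markov's inequality bounds its measure by $C_0^rN^{-r\eta}\leq CN^{-s-2n}$. Summing these estimates finishes
the proof.
\end{proof}

\begin{Coro}\label{Phi}
Let $\eta>0$, and let $X$ be a set of $N$ points with $n$ linear orders. There is a trigonometric polynomial
$\Phi$ on $\T^X$ whose spectrum consists of positive $k\in\{-1,0,1\}^X$, and which satisfies
\[
\|\Phi\|_\infty\leq1\,,\qquad\sum_{x\in X}|\widehat\Phi(e_x)|\geq cN^{1/2-\eta}\,.
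\]
\end{Coro}

\begin{proof}
Put $\lambda=N^{1/2+\eta}$ and $E=\{|S_X|\geq\lambda\}$. By Theorem~\ref{Thm:dev}, Lemma~\ref{major} applies
with $I=[n]$ and $\delta=C_1N^{-3}$, and gives a function $u$. Then $g=S_X/(1+Nu)$ belongs to $H_{[n]}(X)$ and
has mean zero. Its modulus is at most $1$ on $E$ and at most $\lambda$ off $E$. The function $h=Nu/(1+Nu)$ has
positive real part and $\E h\leq2N\delta$. So
\[
\re\sum_x\widehat g(e_x)=\re\E\big(g\overline{S_X}\big)=N-\E\big(|S_X|^2\re h\big)\geq N-2C_1\,.
\]
If $N\geq4C_1$, let $\Phi$ be the convolution of $g/\lambda$ with the Riesz product $\prod_x(1+\re\omega_x)$.
For smaller $N$ a single variable $\omega_x$ will do.
\end{proof}

\section{Variants for the polydisc algebra}\label{sec:A}

We first estimate $\mu$ on two special kinds of sets, and then find a large subset of one of these kinds in an
arbitrary set.

\begin{Prop}\label{lac}
Let $\eta>0$ and $\emptyset\neq I\subset[n]$. If the finite set $\Lambda\subset\N_0^n$ is lacunary in the
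directions of $I$ and flat in all others, then $\mu(\Lambda)\geq c|\Lambda|^{1/2-\eta}$.
\end{Prop}

\begin{proof}
Choose $X\subset\Lambda$ with $|X|\geq2^{-n}|\Lambda|$ such that, in each direction, the indices of the slabs
meeting $X$ have the same parity. For $i\in I$ order $X$ by the $i$th coordinate. Each value of this coordinate
is more than twice the preceding one, and hence at least the sum of all preceding ones. So
$\sum_{\alpha\in X}k_\alpha\alpha_i\geq0$ for all $i\in I$ and all $I$-positive $k\in\{-1,0,1\}^X$.

Take $\Phi$ from Corollary~\ref{Phi} for these $|I|$ orders. For $\varepsilon\in\T^X$ the function
$z\mapsto\Phi\big((\varepsilon_\alpha z^\alpha)_{\alpha\in X}\big)$ has no negative frequencies in the
directions of $I$. Convolve it in each flat direction with the kernel \eqref{fejer} which belongs to the slab
containing $\Lambda$. The result is a polynomial $p_\varepsilon$ with $\|p_\varepsilon\|_\infty\leq1$, and
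\[
\E_\varepsilon|\widehat{p_\varepsilon}(\alpha)|\geq
\big|\E_\varepsilon\,\overline{\varepsilon_\alpha}\,\widehat{p_\varepsilon}(\alpha)\big|
\geq2^{-n}|\widehat\Phi(e_\alpha)|\,,\qquad\alpha\in X\,.
\]
Now sum over $\alpha$.
\end{proof}

The second estimate is a version with parameters of Kislyakov's theorem for the bidisc.

\begin{Prop}\label{flat}
If the finite set $\Lambda\subset\N_0^n$ is flat in $n-2$ directions, then $\mu(\Lambda)\geq c|\Lambda|^{1/2}$.
\end{Prop}

\begin{proof}
Let these directions be $3,\dots,n$. For $\varepsilon\in\T^\Lambda$ put
\[
w_\varepsilon(z)=|\Lambda|^{-1/2}\sum_{\alpha\in\Lambda}\varepsilon_\alpha z^\alpha\,,\qquad
f_\varepsilon(z_1,z_2)=w_\varepsilon(z_1,z_2,1,\dots,1)\,.
\]
Then $\E_\varepsilon\|f_\varepsilon\|_4^4\leq2$. By \eqref{KX} and Fej\'er's theorem, for $t>0$ there are
polynomials $g_\varepsilon$ in two variables with
\[
\|g_\varepsilon\|_\infty\leq Ct\,,\qquad
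\|f_\varepsilon-g_\varepsilon\|_2<\big(C\|f_\varepsilon\|_4^2+1\big)/t\,.
\]
By continuity and compactness we may assume that $\varepsilon\mapsto g_\varepsilon$ is measurable and takes
finitely many values. We fix an absolute constant $t$ for which
$\E_\varepsilon\|f_\varepsilon-g_\varepsilon\|_2^2\leq1/4$.

Let $\varepsilon(z)=(\varepsilon_\alpha z_3^{\alpha_3}\cdots z_n^{\alpha_n})_\alpha$ and
$G_\varepsilon(z)=g_{\varepsilon(z)}(z_1,z_2)$. Since $w_\varepsilon(z)=f_{\varepsilon(z)}(z_1,z_2)$, invariance
of the Haar measure gives $\E_\varepsilon\|w_\varepsilon-G_\varepsilon\|_2^2\leq1/4$. Fix $\varepsilon$ with
$\|w_\varepsilon-G_\varepsilon\|_2\leq1/2$. By the Cauchy--Schwarz inequality,
$\sum_{\alpha\in\Lambda}|\widehat{G_\varepsilon}(\alpha)|\geq\frac12|\Lambda|^{1/2}$. Convolution with the
kernels \eqref{fejer} in the flat directions turns $G_\varepsilon$ into a polynomial of norm at most $Ct$, and
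divides this sum by at most $2^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:A}]
Fix $0<\eta<1/2$. We show by induction on $k=2,\dots,n$ that every finite set $\Lambda$ which is flat outside
a set $I$ of $k$ directions satisfies
\[
\mu(\Lambda)\geq c|\Lambda|^{(1/2-\eta)/(k-1)}\,.
\]
For $k=2$ this follows from Proposition~\ref{flat}. Let $k\geq3$ and $N=|\Lambda|$. If some slab in a
direction of $I$ contains at least $N^{(k-2)/(k-1)}$ points of $\Lambda$, we apply the induction hypothesis to
these points. Otherwise we pick a point, delete all points which share a slab with it in a direction of $I$,
and repeat. Each step deletes at most $kN^{(k-2)/(k-1)}$ points. So we pick at least $N^{1/(k-1)}/k$ points,
and Proposition~\ref{lac} applies to them.

The case $k=n$ and Lemma~\ref{finite} give the theorem, because $\eta$ is arbitrary.
\end{proof}

\section{Variants for commuting contractions}\label{sec:B}

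Let $\Lambda\subset\N_0^n$ be finite with $|\Lambda|\geq2$. We call $\gamma\in\N_0^n$ \emph{shared} if
$\gamma\leq\alpha$ for at least two $\alpha\in\Lambda$. For $\beta\in\N_0^n$ put
\[
\Lambda(\beta)=\{\alpha\in\Lambda\colon\alpha\geq\beta\text{ and }\alpha-\beta\text{ is shared}\}\,.
\]
The lower bound in Theorem~\ref{Thm:B} rests on the following combinatorial criterion.

\begin{Prop}\label{chain}
If $\big|\bigcup_{\beta\in\mathcal C}\Lambda(\beta)\big|\leq M$ for every chain $\mathcal C\subset\N_0^n$, then
$\mu_{\SA}(\Lambda)\leq\sqrt M$.
\end{Prop}

We describe a tuple of contractions by a quadratic form on the polynomials, built from a Hankel form and a
diagonal one. Hartz and Wang \cite{HW} developed this point of view and used forms with such ingredients to
unify the classical counterexamples to von Neumann's inequality. The new feature here is a diagonal given by a
maximum over chains.

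\begin{proof}
Fix unimodular numbers $(c_\alpha)_{\alpha\in\Lambda}$. For a polynomial $f$ and $\gamma\in\N_0^n$ put
\[
h_\gamma(f)=\sum_{\alpha\in\Lambda}c_\alpha\,\widehat{z^\gamma f}(\alpha)\,,\qquad
r_\gamma(f)=\sum_{\alpha\in\Lambda}\big|\widehat{z^\gamma f}(\alpha)\big|^2\,.
\]
If $\gamma$ is not shared, these sums have at most one nonzero term, and so $|h_\gamma(f)|^2=r_\gamma(f)$.

Let $D(\beta)$ be the maximum of $\big|\bigcup_{\beta'\in\mathcal C}\Lambda(\beta')\big|$ over all chains
$\mathcal C\subset\beta+\N_0^n$, and let $w_i(\beta)$ be the number of $\alpha\in\Lambda(\beta)$ with
$\alpha_i=\beta_i$. Such an $\alpha$ lies in no $\Lambda(\beta')$ with $\beta'\geq\beta+e_i$. Adding $\beta$ to
a chain above $\beta+e_i$, we see that
\begin{equation}\label{DD}
D(\beta)\geq D(\beta+e_i)+w_i(\beta)\,,\qquad\text{and clearly}\qquad|\Lambda(\beta)|\leq D(\beta)\leq M\,.
\end{equation}
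Consider the Hermitian form
\[
Q(f)=\sum_{\gamma\in\N_0^n}\big(|h_\gamma(f)|^2-r_\gamma(f)\big)+\sum_{\beta\in\N_0^n}D(\beta)|\widehat f(\beta)|^2\,.
\]
Only shared $\gamma$ contribute to the first sum, and
\[
\sum_{\gamma\text{ shared}}r_\gamma(f)=\sum_\beta|\Lambda(\beta)|\,|\widehat f(\beta)|^2\,,\qquad
\sum_{\gamma\text{ shared},\ \gamma_i=0}r_\gamma(f)=\sum_\beta w_i(\beta)|\widehat f(\beta)|^2\,.
\]
As $0$ is shared, the first identity and \eqref{DD} give $Q(f)\geq|h_0(f)|^2$. Moreover,
$h_\gamma(z_if)=h_{\gamma+e_i}(f)$, and the same holds for $r_\gamma$. So the second identity and \eqref{DD}
give
\[
Q(f)-Q(z_if)=\sum_{\gamma\text{ shared},\ \gamma_i=0}\big(|h_\gamma(f)|^2-r_\gamma(f)\big)
+\sum_\beta\big(D(\beta)-D(\beta+e_i)\big)|\widehat f(\beta)|^2\geq0\,.
\]
Thus multiplication by $z_1,\dots,z_n$ induces commuting contractions on the Hilbert space generated by $Q$.
Finally $Q(1)=D(0)\leq M$, so for every polynomial $p$
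\[
\Big|\sum_{\alpha\in\Lambda}c_\alpha\widehat p(\alpha)\Big|^2=|h_0(p)|^2\leq Q(p)\leq\|p\|_{\SA}^2\,Q(1)
\leq M\|p\|_{\SA}^2\,.
\]
The $c_\alpha$ were arbitrary, and the proposition follows.
\end{proof}

We apply it to a lexicographic configuration, similar to those which show the sharpness of the
Erd\H{o}s--Szekeres theorem.

\begin{Prop}\label{example}
Let $n=2k$ and $q=\binom{2k}{k}$. There are arbitrarily large finite sets $\Lambda\subset\N_0^n$, lacunary in
all directions, with
\[
\mu_{\SA}(\Lambda)\leq\sqrt q\,|\Lambda|^{1/q}\,.
\]
\end{Prop}

\begin{proof}
Let $r=q/2$, and let $I_1,\dots,I_r$ be the $k$-element subsets of $[2k]$ which contain $1$. For $K\geq2$ and
$x\in X=\{0,\dots,K-1\}^r$ define
\[
\rho_i(x)=\sum_{l\colon i\in I_l}K^{r-l}x_l+\sum_{l\colon i\notin I_l}K^{r-l}(K-1-x_l)\,,\qquad
\alpha(x)=\big(3^{\rho_i(x)}\big)_{i\in[2k]}\,.
\]
Each $\rho_i$ is injective, so $\Lambda=\alpha(X)$ has $K^r$ points and is lacunary in all directions. If
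$x\neq y$ first differ at the place $l$, then
\[
J(x,y):=\{i\colon\rho_i(x)>\rho_i(y)\}
\]
is $I_l$ or its complement. In particular, $J(x,y)$ has $k$ elements, and it determines $l$.

Suppose that $\alpha(x)\in\Lambda(\beta)$. Then $\alpha(x)-\beta\leq\alpha(y)$ for some $y\neq x$. With
$J=J(x,y)$ this gives
\begin{equation}\label{near}
\tfrac23\,\alpha_i(x)\leq\beta_i\leq\alpha_i(x)\qquad\text{for all }i\in J\,.
\end{equation}
Now fix a chain $\mathcal C$ and a $k$-element set $J$. Let $X_J$ be the set of all $x$ which satisfy
\eqref{near} for some $\beta\in\mathcal C$. Take distinct $x,x'\in X_J$, named so that the corresponding points
of $\mathcal C$ satisfy $\beta\leq\beta'$. For $i\in J$ we get $\frac23\alpha_i(x)\leq\alpha_i(x')$, and hence
$\rho_i(x)<\rho_i(x')$. So $J(x',x)$ contains $J$, and by cardinality equals $J$. Thus any two points of $X_J$
differ at one and the same place, and $|X_J|\leq K$. There are $q$ sets $J$, so Proposition~\ref{chain} applies
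with $M=qK=q|\Lambda|^{2/q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:B}]
Lower bound: For even $n$ combine Proposition~\ref{example} with Lemma~\ref{finite}. For odd $n$ use
$\Lambda\times\{0\}$, noting that putting $z_n=0$ does not increase the Schur--Agler norm.

Upper bound: We adapt the construction from \cite{Fournier}. Sort a finite set $\Lambda$ by the first
coordinate, and apply the Erd\H{o}s--Szekeres theorem $n-1$ times. This gives distinct points
$\alpha^1,\dots,\alpha^K\in\Lambda$, with $K\geq|\Lambda|^{1/2^{n-1}}$, along which each coordinate is weakly
monotone. Hence $\alpha^j=a^j+b^j$, where $a^j\in\N_0^n$ increases and $b^j\in\N_0^n$ decreases with $j$. For
$\varepsilon\in\T^K$, $s=K^{-1/2}$ and $t=\sqrt{1-s^2}$ put
\[
U_j=\begin{pmatrix}t&-s\overline{\varepsilon_j}\\ s\varepsilon_j&t\end{pmatrix},\qquad
V_j=\begin{pmatrix}z^{a^{j+1}-a^j}&0\\0&z^{b^j-b^{j+1}}\end{pmatrix},
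\]
and let $p_\varepsilon$ be the lower left entry of $z^{a^1+b^K}U_KV_{K-1}U_{K-1}\cdots V_1U_1$. If commuting
contractions are substituted for $z$, every factor is a contraction. So $\|p_\varepsilon\|_{\SA}\leq1$.
Expanding the product, we find that
\[
\E_\varepsilon\,\overline{\varepsilon_j}\,\widehat{p_\varepsilon}(\alpha^j)=st^{K-1}\geq(eK)^{-1/2}\,.
\]
Therefore $\mu_{\SA}(\Lambda)\geq\sqrt{K/e}\geq e^{-1/2}|\Lambda|^{1/2^n}$, and Lemma~\ref{finite} applies.
\end{proof}

\section{Variants for matrix coefficients}

For a finite family $\xi=(\xi_\alpha)$ of square matrices, let $\|M_\xi\|$ be the supremum of
$\sum_\alpha|\tr(\xi_\alpha\widehat P(\alpha))|$ over all matrix polynomials $P$ which are contractive on
$\T^n$. The role of the $\ell_2$-norm is now played by
\[
\|\xi\|_{R+C}=\sup\Big\{\Big|\sum_\alpha\tr(\xi_\alpha a_\alpha)\Big|\colon
\sum_\alpha a_\alpha^*a_\alpha\leq1,\ \sum_\alpha a_\alpha a_\alpha^*\leq1\Big\}\,.
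\]
On Hadamard lacunary sets in one variable, $\|\xi\|_{R+C}\leq C\|M_\xi\|$ by the noncommutative Paley
inequality of Lust-Piquard and Pisier \cite{LPP}. For general sets in four variables nearly the whole factor
from Theorem~\ref{Thm:Kis} has to appear.

\begin{Theo}\label{Thm:mat}
For all large $d$ there is a nonzero family $\xi$ of matrices, indexed by $\{0,\dots,d\}^4$, such that
\[
\|\xi\|_{R+C}\geq c\,\sqrt{\frac{\log d}{\log\log d}}\;\|M_\xi\|\,.
\]
\end{Theo}

\begin{proof}
Let $D$ be the largest integer with $(4D)^{D+1}\leq d$, so that $D\geq c\log d/\log\log d$. Put $b=4D$, and for
$r\in[D]$ and $0\leq s<D$ let
\[
\alpha(r,s)=\big(b^r(D+s),\ b^r(D-s),\ b^{D+1-r}(D+s),\ b^{D+1-r}(D-s)\big)\,.
\]
Let $V=\{0,\dots,D-1\}^D$, and let $W$ be the set of axis-parallel lines in $V$. A line $w$ is given by its
direction $r$ and its fixed coordinates $(w_j)_{j\neq r}$, so $|W|=|V|=D^D$. Put
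$u(x)=\sum_j\alpha(j,x_j)$ and $u(w)=\sum_{j\neq r}\alpha(j,w_j)$. Then
\[
u(x)-u(w)=\alpha(r,x_r)+\sum_{j\neq r}(x_j-w_j)\big(b^j,-b^j,b^{D+1-j},-b^{D+1-j}\big)\,.
\]
If $x\notin w$, this vector has a negative entry. Indeed, if $x_j\neq w_j$ for some $j>r$, take the largest
such $j$. Then one of the first two entries is at most $-b^j+2D\sum_{1\leq l<j}b^l<0$. If $x_j\neq w_j$ for some
$j<r$, argue in the same way with the smallest such $j$ and the last two entries.

Let $P$ be a contractive polynomial with values in the $W\times V$ matrices. The matrix $B$ with entries
$B_{wx}=\widehat P(u(x)-u(w))_{wx}$ is the mean over $\T^4$ of
$\operatorname{diag}(z^{u(w)})P(z)\operatorname{diag}(z^{-u(x)})$, so $\|B\|\leq1$. We have just seen that
$B_{wx}=0$ unless $x\in w$.

Let $a_{rs}$ be the matrix with entry $1$ at $(w,x)$ if $w$ has direction $r$, $x\in w$ and $x_r=s$, and with
entry $0$ elsewhere. For unimodular $c_{rs}$ put $f_x=\prod_jc_{jx_j}$ and
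$g_w=\prod_{j\neq r}\overline{c_{jw_j}}$. Then
\[
\Big|\sum_{r,s}c_{rs}\tr\big(a_{rs}^*\widehat P(\alpha(r,s))\big)\Big|=\Big|\sum_{w,x}g_wB_{wx}f_x\Big|\leq D^D\,.
\]
So the family with $\xi_{\alpha(r,s)}=D^{-D}a_{rs}^*$, and $\xi_\alpha=0$ otherwise, has $\|M_\xi\|\leq1$. On
the other hand, both $\sum a_{rs}^*a_{rs}$ and $\sum a_{rs}a_{rs}^*$ equal $D$ times the identity. Testing with
$a_{rs}/\sqrt D$ gives $\|\xi\|_{R+C}\geq\sqrt D$.
\end{proof}

\section{Applications}

\subsection{Coefficients of Schur--Agler functions}

For a holomorphic function $g$ on $\D^n$ the norm $\|g\|_{\SA}$ is defined by means of strict contractions.
Its Fej\'er means have Schur--Agler norm at most $\|g\|_{\SA}$ (see \cite{HW}).

\begin{Coro}\label{hull}
For $n\geq4$ there is $f\in A(\D^n)$ such that no $g$ with $\|g\|_{\SA}<\infty$ satisfies
$|\widehat g(\alpha)|\geq|\widehat f(\alpha)|$ for all $\alpha$.
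\end{Coro}

\begin{proof}
It suffices to treat $n=4$. By Proposition~\ref{lac}, the sets from Proposition~\ref{example} satisfy
\[
\mu(\Lambda)\geq c|\Lambda|^{1/2-\eta}\qquad\text{and}\qquad\mu_{\SA}(\Lambda)\leq\sqrt6\,|\Lambda|^{1/6}\,.
\]
So, by the closed graph theorem, some $\ell_1$-multiplier $\xi$ of the Schur--Agler class is not an
$\ell_1$-multiplier of $A(\D^4)$. The uniform boundedness principle gives $f\in A(\D^4)$ with
$\sum|\xi_\alpha\widehat f(\alpha)|=\infty$. If $\|g\|_{\SA}<\infty$, then Fatou's lemma, applied to the Fej\'er
means of $g$, gives $\sum|\xi_\alpha\widehat g(\alpha)|<\infty$.
\end{proof}

\subsection{Monotone multipliers}

Finally, for regular multipliers an elementary localization argument reaches the exponent $2$. Below $R$ runs
through the dyadic boxes $B_{j_1}\times\dots\times B_{j_n}$.

\begin{Theo}\label{Thm:mon}
Every $\ell_1$-multiplier $\xi$ of $A(\D^n)$ satisfies
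\[
\sum_R\frac1{|R|}\Big(\sum_{\alpha\in R}|\xi_\alpha|\Big)^2\leq C\|M_\xi\|^2\,.
\]
Consequently, if $|\xi_\alpha|$ is nonincreasing in each coordinate, then $\xi$ is an $\ell_1$-multiplier of
$A(\D^n)$ if and only if $\xi\in\ell_2$.
\end{Theo}

\begin{proof}
Let $(b_R)$ be a finitely supported nonnegative family with $\sum b_R^2=1$. We claim that there are finitely
many polynomials $\varphi_\nu$ with
\begin{equation}\label{loc}
\sum_\nu|\varphi_\nu|\leq C\ \text{ on }\T^n\,,\qquad
\sum_\nu|\widehat{\varphi_\nu}(\alpha)|^2\geq\frac{b_R^2}{8^n|R|}\ \text{ for }\alpha\in R\,.
\end{equation}
For $n=1$ let $K_j(z)=\big(2^{-j}\sum_{0\leq l<2^j}z^l\big)^2$. Then $\widehat{K_j}\geq2^{-j-1}$ on $B_j$, and
$|K_j(e^{it})|\leq\min\{1,\pi^2(2^jt)^{-2}\}$ for $|t|\leq\pi$. Choose disjoint arcs $J_j$ of length
$b_j^2/2+2^{-j/2}$; these lengths add up to less than $2\pi$. In $J_j$ choose $\lceil2^jb_j^2\rceil$ points
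$\zeta$ with spacing $2^{-j-1}$, all at distance at least $2^{-j/2-1}$ from the ends of the arc. The sum of
$|K_j(z\overline\zeta)|$ over these points is at most $C$ on $J_j$, and at most $C2^{-j/2}$ outside. So the
functions $K_j(z\overline\zeta)$, for all $j$ and $\zeta$, satisfy \eqref{loc}.

For $n>1$ write $R=B_j\times R'$ and $\beta_j^2=\sum_{R'}b_{B_j\times R'}^2$. Apply the case $n=1$ to
$(\beta_j)$. Then multiply each function $K_j(z_1\overline\zeta)$ by each of the polynomials in
$z_2,\dots,z_n$ which the induction hypothesis provides for $(b_{B_j\times R'}/\beta_j)_{R'}$. This proves the
claim.

Now test \eqref{mult} with $\sum_\nu\pm\varphi_\nu$ and average over the signs. Khinchine's inequality gives
\[
\sum_Rb_R|R|^{-1/2}\sum_{\alpha\in R}|\xi_\alpha|\leq C\|M_\xi\|\,,
\]
and the supremum over $(b_R)$ yields the first statement.

For the second, let $R^-$ arise from $R$ by lowering each nonzero index $j_i$ by one. If $|\xi|$ is
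nonincreasing, its maximum on $R$ is at most its mean on $R^-$. Since $|R|\leq2^n|R^-|$, and the map
$R\mapsto R^-$ is at most $2^n$-to-one, the first statement gives $\xi\in\ell_2$. The converse is the
Cauchy--Schwarz inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} J.~Bourgain and L.~Guth, \emph{Bounds on oscillatory integral operators based on multilinear
estimates}, Geom. Funct. Anal. 21 (2011), 1239--1295.

\bibitem{DMP} A.~Defant, M.~Masty{\l}o and A.~P\'erez-Hern\'andez, \emph{Variants of a multiplier theorem of
Kislyakov}, J. Inst. Math. Jussieu, published online 2022.

\bibitem{Fournier} J.~J.~F.~Fournier, \emph{An interpolation problem for coefficients of $H^\infty$ functions},
Proc. Amer. Math. Soc. 42 (1974), 402--408.

\bibitem{Gamelin} T.~W.~Gamelin, \emph{Uniform Algebras}, Prentice-Hall, 1969.

\bibitem{HW} M.~Hartz and Y.~Wang, \emph{On the Schur--Agler norm}, arXiv:2602.14047.

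\bibitem{Kisl} S.~V.~Kislyakov, \emph{Fourier coefficients of boundary values of functions that are analytic in
the disc and bidisc}, Trudy Mat. Inst. Steklov. 155 (1981), 77--94.

\bibitem{KX} S.~V.~Kislyakov and Q.~Xu, \emph{Real interpolation and singular integrals}, Algebra i Analiz 8
(1996), no.~4, 75--109; St. Petersburg Math. J. 8 (1997), 593--615.

\bibitem{LKK} K.~de~Leeuw, J.-P.~Kahane and Y.~Katznelson, \emph{Sur les coefficients de Fourier des fonctions
continues}, C. R. Acad. Sci. Paris S\'er. A 285 (1977), 1001--1003.

\bibitem{LPP} F.~Lust-Piquard and G.~Pisier, \emph{Noncommutative Khintchine and Paley inequalities}, Ark. Mat.
29 (1991), 241--260.

\bibitem{Triples} \emph{Von Neumann inequality cannot hold up to a universal constant for commuting triples},
preprint, arXiv:2612.33651.

\end{thebibliography}

\end{document}
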